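# Circuit codes of optimal order, and a density gap for snake-in-the-box

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let K(n,k) be the maximum length of a circuit code of spread k in the n-cube. We determine its order of magnitude for every fixed k:

$$K(n,k)=\Theta\big(2^n/n^{\lfloor (k-1)/2\rfloor}\big).$$

For k=3 we prove K(n,3) ~ 2ⁿ/n, so single-error-correcting circuit codes can be asymptotically perfect. The construction adapts the Gray-code-and-marker method for robust positioning patterns. We complement it with an upper bound for even spread. In particular, for large n every induced path or cycle in the n-cube has at most (1/2−10⁻⁸)2ⁿ vertices.

## 1. Introduction

Let $Q_n$ be the hypercube on $\mathbb F_2^n$, with Hamming distance $d$ and unit vectors $e_i$. A walk $x_0,x_1,\dots$ has *spread* $k$ if

$$d(x_i,x_j)\ge\min(k,|i-j|)\quad\text{for all }i,j.$$

For a closed walk, $|i-j|$ is replaced by cyclic distance. A cycle of spread $k$ is a *circuit code*, and $K(n,k)$ is its maximum length. Spread 1 gives Gray codes. Spread 2 gives induced cycles, the snake-in-the-box codes of Kautz [12].

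Throughout, $k$ is fixed, $t=\lfloor(k-1)/2\rfloor$, $n\to\infty$, and logarithms are binary.

### Previous results

Taking every $k$-th vertex of a circuit code gives a $t$-error-correcting code with $\lfloor K(n,k)/k\rfloor$ words. Sphere packing therefore gives

$$K(n,k)=O(2^n/n^t).\tag{1}$$

For $k=2$, Evdokimov [7] proved that this order is attained. The constant $77/256$ of Abbott and Katchalski [1] was recently raised to $17/48$ by Taylor [18]. The best upper bound, due to Byrnes, Harley and Spinu [3] and refining Zémor [19], is

$$K(n,2)\le 2^{n-1}\Big(1-\frac1{30\sqrt{3n}}+O(1/n)\Big).$$

This leaves open whether the density of a snake can tend to $1/2$.

For $k\ge3$, the problem goes back to Singleton [16] and Klee [13]. Preparata and Nievergelt [14] used BCH codes to obtain length $\Omega(2^n/n^{k+2})$ along a sequence of dimensions, in the form quoted in [4]. Byrnes and Spinu [4] proved $K(n,k)\ge2^{n-O(\log^2n)}$ for all $n$. Evdokimov [8] also constructed codes of arbitrary spread. I have not been able to consult that paper; as I recall it, its bound falls short of (1) by a power of $\log n$. I know of no previous construction attaining (1) for any $k\ge3$.

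### New results

**Theorem 1.** For every fixed $k\ge3$,

$$K(n,k)=\Theta(2^n/n^t).$$

Moreover, $K(n,2t+1)\ge(1-o(1))\,2^{n-1}/q^t$, where $q=2^{\lceil\log n\rceil}$.

The last expression is the usual size guarantee for a shortened extended BCH code, whose words need not form a cycle.

**Theorem 2.** $K(n,3)=(1+o(1))\,2^n/n$.

**Theorem 3.** For every fixed $t\ge0$ and all sufficiently large $n$,

$$K(n,2t+2)\le\Big(\frac12-10^{-8}\Big)\frac{2^n}{\binom nt}.$$

For $t=0$ the bound also holds for induced paths.

The largest ordinary codes of distances 3 and 4 have sizes asymptotic to $2^n/n$ and $2^{n-1}/n$ [11]. So circuit codes asymptotically match ordinary codes when $k=3$, and are smaller by a constant factor when $k=2$ or $4$. We do not determine the leading constant for $k=2$ or $k\ge4$. The constant $10^{-8}$ is not optimized, and Theorem 3 improves on [3] only in very large dimensions.

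### Method

Theorems 1 and 2 use the idea behind the robust positioning patterns of Chee, Dao, Kiah, Ling and Wei [5], who build on Berkowitz and Kopparty [2]. List a systematic code in the Gray order of its messages. A word caught between consecutive codewords is then disturbed only in one message position and in the check positions. A robust marker identifies the disturbance. Related devices occur in robust Gray codes for random noise [6].

Used directly, markers cost $\Theta(\log n)$ extra bits, which is a polynomial factor in length. We recover this loss by also using the marker coordinates as a long counter between consecutive codewords. Different counter paths are paired with different subcodes, as in Construction X4 [17], and together the paths nearly fill the marker space.

Theorem 3 has an independent proof, which uses ranks of submatrices of Huang's signed adjacency matrix [10].

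## 2. Threading a cycle through a code

**Proposition 4.** Fix integers $k\ge3$, $c\ge1$ and $\sigma\in\{1,2\}$. There are $m=m(n)=O(\log n)$ and numbers $\rho_n$ such that the following holds for large $n$.

Let $Y\subseteq\mathbb F_2^{n-m}$ be a nonempty union of cosets of a linear code of codimension at most $c\log n$. Suppose that $Y$ has minimum distance at least $k-\sigma$. Suppose also that $Y$ is coloured with $N$ colours, $\sqrt n\le N\le2n$, so that distinct words of the same colour are at distance at least $k$. Then

$$K(n,k)\ge\rho_n\,2^m|Y|/N.$$

Here $\rho_n\to1$ if $\sigma=1$, and $\rho_n$ is bounded below by a positive constant if $\sigma=2$.

The proof uses the prime number theorem and two published results.

* **Monotone Gray codes [15].** Every cube has a Hamilton path in which, for each $j$, no word of weight at least $j+2$ precedes a word of weight $j$.
* **Long snakes [7].** $Q_a$ has an induced path with $\Omega(2^a)$ vertices.

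Put

$$a=\Big\lfloor\frac{\log n}{4k}\Big\rfloor,\qquad m=ra,\qquad h=\frac{(r-1)a}3.$$

Here $r\ge2k+2$ is a fixed power of 4, large enough that $2^h\ge n^{2c+7}$ for large $n$. A word of $Q_m$ consists of blocks $0,\dots,r-1$, each of $a$ bits. The $3h$ bits outside block 0 are called the *memory*.

### 2.1 A cycle for each block

We choose distinct odd primes $p_0,\dots,p_{r-1}$ and cycles $G_i:\mathbb Z_{2\sigma p_i}\to Q_a$, all of whose vertices have weight at least $k$.

*Case $\sigma=1$.* Take a monotone Gray code of $Q_{a-1}$ and delete everything up to and including its last word of weight less than $k$. Only words of weight at most $k$ are deleted, so $(1-o(1))2^{a-1}$ words remain. Choose primes $p_i=(1-o(1))2^{a-1}$ not exceeding this number. From a remaining subpath $v_1,\dots,v_p$ with $p=p_i$, form the cycle

$$v_10,\dots,v_p0,\ v_p1,\dots,v_11.$$

*Case $\sigma=2$.* Choose primes $p_i=\Theta(2^a)$ such that $Q_{a-k-2}$ has an induced path $v_1,\dots,v_l$ with $l=2p_i-1$. Then

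$$v_100,\dots,v_l00,\ v_l01,\ v_l11,\dots,v_111,\ v_110$$

is an induced cycle of length $4p_i$. Append $k$ ones to each vertex.

Let $u$ be a vertex of minimum weight on $G_0$. The *spur* is a path $u=u_0,u_1,\dots,0$ obtained by clearing the ones of $u$ one at a time. If $\sigma=2$, clear an appended one first. Then

$$d(u_l,v)\ge\sigma\qquad\text{for }l\ge1\text{ and }v\in G_0\setminus\{u\}.\tag{2}$$

This follows from weights unless $l=1$ and $\sigma=2$. In that case $u$ is the only neighbour of $u_1$ whose appended bits are all ones.

### 2.2 The counter

We advance the blocks in rotation. Interleaving cycles in this way is a classical device; compare [9, 13].

For $s\in\mathbb Z$ let $c_i(s)=\lfloor(s+i)/r\rfloor$, so that $\sum_i c_i(s)=s$. For an offset $\omega\in\{0,1\}^r$ put

$$z_\omega(s)=\big(G_i(\omega_i+c_i(s))\big)_{0\le i<r}.$$

This is a closed walk of length $2\sigma rP$, where $P=\prod_i p_i=\Theta(2^m)$.

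Let $\delta\omega=(\omega_0+\omega_1,\dots,\omega_{r-2}+\omega_{r-1})\in\mathbb F_2^{r-1}$. If $\sigma=1$, let $W$ consist of the $2^{r-1}/r$ offsets with $\omega_0=0$ and $\delta\omega$ in the Hamming code of length $r-1$. If $\sigma=2$, let $W=\{0\}$.

**Lemma 5.**

(a) The walks $z_\omega$, $\omega\in W$, are disjoint simple cycles. If $\sigma=2$, the cycle is induced.

(b) If $0<s'-s\le P/2^{ak}$, then $z_\omega(s)$ and $z_\omega(s')$ differ in at least $\min(s'-s,\,k+1)$ blocks.

*Proof.* The vector $\theta(s)=(c_i(s)\bmod2)_i$ determines $s$ modulo $2r$, and $\delta\theta(s)$ has weight at most 1.

Suppose $z_\omega(s)=z_{\omega'}(s')$. All the $G_i$ have even length, so $\omega+\theta(s)=\omega'+\theta(s')$ over $\mathbb F_2$. Hence $d(\delta\omega,\delta\omega')\le2$, which forces $\omega=\omega'$. It follows that $s'-s=r\Delta$ for an integer $\Delta$. Every $2\sigma p_i$ divides $\Delta$, so $2\sigma rP$ divides $s'-s$. This proves simplicity and disjointness.

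For any $s<s'$, call $c_i(s')-c_i(s)$ the *advance* of block $i$. The advances sum to $s'-s$, and each is $\Delta$ or $\Delta+1$, where $\Delta=\lfloor(s'-s)/r\rfloor$. Let $\Delta^*$ be the even one of these two numbers. If block $i$ is the same at both times, then its advance is $\Delta^*$ and $2\sigma p_i\mid\Delta^*$.

Let $\sigma=2$, and suppose the two vertices are adjacent, differing in block $i$. The other blocks agree, so $4\mid\Delta^*$. Since $G_i$ is induced, its advance is congruent modulo $4p_i$ to some $\eta\in\{1,-1\}$. Reducing modulo 4 shows that this advance equals $\Delta^*+\eta$. Thus $4p_i\mid\Delta^*$ as well, and

$$s'-s=r\Delta^*+\eta\equiv\eta\pmod{4rP}.$$

The vertices are therefore consecutive. This proves (a).

For (b), if $\Delta=0$, exactly $s'-s$ blocks change. If $\Delta\ge1$ and at most $k$ blocks change, then $\Delta^*$ is a positive multiple of at least $r-k$ of the primes. This gives $s'-s\ge\Delta^*>P/2^{ak}$, a contradiction. ∎

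The total number of vertices on these cycles is

$$M=\begin{cases}2^rP=(1-o(1))2^m&\text{if }\sigma=1,\\ 4rP=\Theta(2^m)&\text{if }\sigma=2.\end{cases}$$

In each cycle take $\lceil N/|W|\rceil$ disjoint arcs of the greatest possible common size $L$. Keep $N$ of these arcs, one for each colour. Then $L=(1-o(1))M/N$. Since $L\le2^m/\sqrt n$ and $2^{ak}\le n^{1/4}$, Lemma 5(b) applies within every arc.

### 2.3 Gray order and markers

Choose an information set for the linear code underlying $Y$. Let $R$ be its complement, so $|R|\le c\log n$. Each coset contains exactly one word with any given information bits.

List each coset according to the same cyclic Gray code on the information bits, and concatenate the lists. In the resulting cyclic order on $Y$, each step $y\to y^+$ changes exactly one information bit $i$, and possibly some bits in $R$.

The *type* of the step records:

* the index $i$;
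* the restrictions of $y$ and $y^+$ to $R\cup\{i\}$;
* the colours of $y$ and $y^+$.

There are at most $n(2n^c)^2(2n)^2=16n^{2c+3}$ types.

Call a counter vertex $z_\omega(s)$ a *port* if its block 0 equals $u$ and $s\equiv r/2\pmod r$. Block 0 equals $u$ for at least $k$ steps on each side of a port. Ports occur at least once in every $r2^a$ steps, and distinct ports have distinct memories.

Split the memory into three consecutive thirds of $h$ bits. Call two memory words *far* if they differ in at least $k$ positions in each third. We choose the following words to be pairwise far:

* For each colour $j$, two *terminals* $\alpha_j,\beta_j$. We require $(u,\alpha_j)$ and $(u,\beta_j)$ to be ports among the first and last $L/\log n$ vertices of arc $j$, respectively, and not endpoints of the arc.
* For each type $\tau$, a *marker* $w_\tau$, which may be any memory word.

A greedy choice works. For large $n$, each choice has at least $2^{3h}/n^2$ candidates, because $L=\Omega(2^m/n)$. At most $n^{2c+4}$ words are chosen, and each excludes at most $3(h+1)^k2^{2h}$ words. Since $2^h\ge n^{2c+7}$, the total number excluded is $o(2^{3h}/n^2)$.

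Let $P_j$ be the subarc from $(u,\alpha_j)$ to $(u,\beta_j)$. It has $(1-o(1))M/N$ vertices. Extend it at both ends by running along the spur in block 0 with the memory fixed. This gives a walk $\widehat P_j$ from $(0,\alpha_j)$ to $(0,\beta_j)$.

**Lemma 6.** Each $\widehat P_j$ has spread $k$. Walks of different colours are at distance at least $\sigma$.

*Proof.* Two vertices of $P_j$ are covered by Lemma 5(b). Each copy of the spur is a geodesic, and different copies have far memories.

Now compare a spur vertex $(u_l,\gamma)$ of $\widehat P_j$ with a vertex $x\in P_j$ lying $s$ steps from the port $(u,\gamma)$. If $s\le k$, block 0 of $x$ is $u$, so their distance is $l+s$. If $s>k$, then $x$ differs from the port in at least $k+1$ blocks, so the memories differ in at least $k$ positions. This proves the first assertion.

For $j\ne j'$, Lemma 5(a) gives $d(P_j,P_{j'})\ge\sigma$, and the spurs again have far memories. It remains to compare a spur vertex $(u_l,\gamma)$ of $\widehat P_j$, $l\ge1$, with $x\in P_{j'}$. If block 0 of $x$ is not $u$, use (2). Otherwise their distance is at least $d((u,\gamma),x)\ge\sigma$. ∎

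### 2.4 The cycle

Write a vertex of $Q_n$ as (block 0, memory, $y$). The *visit* of a word $y\in Y$ of colour $j$ is the walk $\widehat P_j\times\{y\}$.

Let $y\to y^+$ be a step of type $\tau$, with colours $j,j'$. Its *link* runs from $(0,\beta_j,y)$ to $(0,\alpha_{j'},y^+)$ in three stages:

1. Rewrite the memory from $\beta_j$ to $w_\tau$, flipping differing bits from left to right.
2. Change $y$ to $y^+$ along a geodesic.
3. Rewrite the memory from $w_\tau$ to $\alpha_{j'}$, from left to right.

Alternating visits and links gives a closed walk of length at least $(1-o(1))M|Y|/N$. It remains to prove that it has spread $k$, which also implies that it is a simple cycle.

A *hybrid* of two words is a prefix of one followed by the complementary suffix of the other. A single word counts as a hybrid of itself. A hybrid has at most one mixed third, so any two hybrids have a third in which both are unmixed. Consequently:

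> **(H)** Hybrids formed from disjoint sets of terminals and markers are at distance at least $k$.

We now check all pairs of positions on the closed walk.

**Both on visits.** If the visits coincide, use Lemma 6. If their words $y,y'$ are distinct and have the same colour, then $d(y,y')\ge k$. If the colours differ, the total distance is at least $\sigma+(k-\sigma)=k$.

**Both on the same link.** Split the memory walk $\beta\to w\to\alpha$ into six phases, according to the third being rewritten:

$$(*,\beta,\beta),\quad(w,*,\beta),\quad(w,w,*),\quad(*,w,w),\quad(\alpha,*,w),\quad(\alpha,\alpha,*).$$

Within three consecutive phases no bit flips twice. If two phase numbers differ by at least three, some third is unmixed in both phases and comes from different far words. So the memory walk has spread $k$. Inserting a geodesic in the separate $y$-coordinates preserves this property.

**On different links of the same type.** Their starting words are distinct, have the same colour, and agree on $R\cup\{i\}$. They therefore differ in at least $k$ positions outside $R\cup\{i\}$. Neither link changes those positions.

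**On links of different types.** The markers differ, so (H) applies unless both memories are hybrids involving the same terminal. If that terminal is $\beta_j$, both positions are in stage 1. If it is $\alpha_j$, both are in stage 3. In either case their $y$-components are distinct words of colour $j$, at distance at least $k$.

**One on a link and one on the visit of $y$.** Let $y$ have colour $j$. If the second position lies on $P_j\times\{y\}$, block 0 contributes at least $k$ to the distance.

Otherwise it lies on a spur, with a terminal $\gamma$ as its memory. Then (H) applies unless the first position lies in stage 1 or 3 with the same terminal $\gamma$. In that case its last component is a word $y'$ of colour $j$. If $y'\ne y$, the distance is at least $k$. If $y'=y$, the spur and that stage are consecutive parts of the closed walk. They are geodesics in disjoint sets of coordinates, so together they form a geodesic.

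This proves Proposition 4. ∎

## 3. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Use Proposition 4 with $c=t$ and $\sigma=k-2t$. Label the $n-m$ coordinates by distinct elements $\xi_i\in\mathbb F_q$, and put $S_j(y)=\sum_i y_i\xi_i^j$.

Suppose that a nonzero word has even weight and satisfies $S_1=S_3=\dots=S_{2s-1}=0$. Since $S_{2j}=S_j^2$, its power sums of degrees $0,\dots,2s$ all vanish. By the Vandermonde determinant, its weight is at least $2s+2$. This is the BCH bound.

Let $Y$ consist of the even-weight words with $S_{2j-1}=0$ for $1\le j<t$. Colour $y$ by $S_{2t-1}(y)$, so $N=q$. Then $Y$ has distance at least $2t=k-\sigma$, and each colour class has distance at least $2t+2\ge k$. The codimension of $Y$ is at most $1+(t-1)\log q\le t\log n$ for large $n$. Hence

$$K(n,k)\ge\rho_n\,2^{n-1}/q^t.$$

Since $q<2n$, this and (1) prove the theorem. ∎

**Proof of Theorem 2.** On a cycle of spread 3, the vertex $x_i$ can share a cube neighbour only with $x_{i-2}$ and $x_{i+2}$, and it shares two with each. So it has at least $n-4$ neighbours adjacent to no other cycle vertex. Thus $K(n,3)\le2^n/(n-4)$.

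For the lower bound, use Proposition 4 with $c=2$ and $\sigma=1$. Let $N$ be the power of 2 in $[n/\log n,\,2n/\log n)$, and put $l=\lceil(n-m)/N\rceil$. Then $l\to\infty$, $l\le2\log n$, and $lN\sim n$.

Kabatyanskii and Panchenko [11] proved that, as $l\to\infty$ through all integers, there are codes $B\subseteq\mathbb F_2^l$ of distance 3 with $|B|=(1-o(1))2^l/l$. We apply a standard row-and-column construction to $B$.

Arrange the $n-m$ coordinates in $l$ nonempty rows of size at most $N$. Within each row, label the coordinates by distinct elements of $\mathbb F_N$. Let $Y$ consist of the words whose vector of row parities lies in $B$. This is a union of cosets of a linear code of codimension $l$. Colour each word by the sum of the labels of its ones.

Flipping one bit, or two bits in different rows, leaves $Y$. Flipping two bits in one row changes the colour. Proposition 4 therefore applies, and gives

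$$K(n,3)\ge(1-o(1))\frac{2^m\,2^{n-m-l}|B|}{N}=(1-o(1))\frac{2^n}{n}.\qquad∎$$

## 4. The gap for even spread

Apart from $n,k,t$, notation in this section is independent of the construction above. A *linear forest* is a disjoint union of paths.

**Proposition 7.** Partition $Q_m$ into a red set, a blue set and an uncoloured set $D$. Suppose that each colour induces a linear forest, with $\ell$ paths in total. Then

$$2^m\le6\cdot10^6\,(|D|+\ell).$$

"Path" below refers to these monochromatic paths. The *path directions* at a coloured vertex are the directions of its at most two path edges. Let $\Lambda_s(x)$ be the set of directions of the next $s$ edges on each side of $x$ along its path, as far as they exist.

Call a coloured vertex $x$ *exposed* if $x+e_b\in D$ for some $b\in\Lambda_4(x)$. We first show that exposed vertices are common, by a local argument in the spirit of Zémor [19]. The difficulty is that one vertex of $D$ might expose many vertices. We control this by linear algebra.

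### 4.1 Exposed vertices are common

**Lemma 8.** Any 14 consecutive vertices of a path include an exposed vertex.

*Proof.* Suppose that $x_0,\dots,x_{13}$ are consecutive red vertices and none is exposed. Let $d_j$ be the direction from $x_{j-1}$ to $x_j$. The path is induced, so any three consecutive directions are distinct. For $1\le j\le12$,

$$x_j+e_b\text{ is blue whenever }b\in\Lambda_4(x_j)\setminus\{d_j,d_{j+1}\}.\tag{3}$$

Call $j\in\{1,\dots,10\}$ a *turn* if $d_j=d_{j+3}$. The indices $j,j+1$ cannot both be turns, since $x_{j-1}$ and $x_{j+4}$ would then be adjacent. We claim that for $2\le j\le9$,

$$\text{if neither }j\text{ nor }j+1\text{ is a turn, then }d_{j-1}=d_{j+3}.\tag{4}$$

Otherwise put $b=d_{j+3}$. By (3), the four vertices

$$x_j+e_b,\qquad x_{j-1}+e_b,\qquad x_{j+1}+e_b,\qquad x_{j+3}+e_{d_{j+1}}$$

are blue. The first is adjacent to the others in the distinct directions $d_j,d_{j+1},d_{j+2}$. This is impossible in a linear forest, so (4) holds.

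If none of $2,\dots,6$ is a turn, (4) gives $(d_1,\dots,d_4)=(d_5,\dots,d_8)$ and hence $x_8=x_0$. So some $j\in\{2,\dots,6\}$ is a turn.

If $i\le8$ is a turn, then so is $i+2$. Otherwise (4) at $i+1$ would give $d_{i+4}=d_i=d_{i+3}$. Thus $j,j+2,j+4$ are turns. Put

$$(f_1,\dots,f_5)=(d_{j+1},d_j,d_{j+2},d_{j+4},d_{j+6}).$$

Translate the cube so that $x_{j-1}=e_{f_1}$, and write vertices by their supports. Then $x_{j-1},\dots,x_{j+7}$ are

$$f_1,\quad f_1f_2,\quad f_2,\quad f_2f_3,\quad f_3,\quad f_3f_4,\quad f_4,\quad f_4f_5,\quad f_5.$$

In particular, the $f_i$ are distinct. Apply (3) in direction $f_4$ at $x_j,x_{j+1},x_{j+2}$, and in direction $f_2=d_{j+3}$ at $x_{j+6}$. The vertex $f_2f_4$ and its three neighbours $f_1f_2f_4$, $f_2f_3f_4$, $f_2f_4f_5$ are then all blue, a contradiction. ∎

### 4.2 Two tools

For real weights $\lambda_1,\dots,\lambda_m$, define a symmetric matrix $T$ indexed by $Q_m$ by

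$$T_{x+e_i,\,x}=\lambda_i(-1)^{x_1+\dots+x_{i-1}},$$

with all other entries zero. Here $x_1,x_2,\dots$ denote the coordinates of $x$. This is a weighted form of Huang's matrix [10]. The two routes between opposite corners of a square have opposite signs, so

$$T^2=\Big(\sum_i\lambda_i^2\Big)\mathrm{Id}.\tag{5}$$

**Lemma 9.** Let $A$ be a real matrix indexed by $Q_m$. Suppose that $A_{w,x}\ne0$ only when $w$ is obtained from $x$ by changing one 0 to a 1. Then any matching formed by edges $xw$ with $A_{w,x}\ne0$ has at most $2\operatorname{rank}A$ edges.

*Proof.* Order the vertices as binary integers. The *leader* of a nonzero vector is the largest vertex in its support. The vectors of an $s$-dimensional subspace have exactly $s$ distinct leaders.

Let $X_i$ be the diagonal matrix that multiplies by the $i$-th coordinate. Then $A_i=X_iA-AX_i$ consists of exactly the entries of $A$ in direction $i$. For $v\in\ker A$ we have $A_iv=-AX_iv\in\operatorname{im}A$.

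Suppose that $A_{x+e_i,x}\ne0$ and that $x$ is the leader of some $v\in\ker A$. Changing bit $i$ from 0 to 1 preserves order, so $x+e_i$ is the leader of $A_iv$.

Thus, for each edge in the support of $A$, either its lower end is not a leader of $\ker A$, or its upper end is a leader of $\operatorname{im}A$. Each of these two vertex sets has size $\operatorname{rank}A$. ∎

By transposition, the lemma also holds with 0 and 1 interchanged.

### 4.3 Neighbouring paths are parallel outside a small set

Consider an ordered pair $(x,w)$ of oppositely coloured vertices with $w=x+e_i$. Call it a *mismatch* if some path direction $a$ at $x$ satisfies both of the following:

* $a$ is not a path direction at $w$;
* $i$ is not a path direction at $x+e_a$.

**Lemma 10.** Some set $C$ of at most $2048|D|$ coloured vertices meets every mismatch.

*Proof.* Take a maximal family of vertex-disjoint mismatches, of size $\mu$. Its $2\mu$ vertices meet every mismatch, so it suffices to prove $\mu\le1024|D|$.

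For each member fix a direction $a$ as above, and write $x'=x+e_a$. Choose a uniformly random set $I$ of directions. Retain a member if:

* $a,i\in I$;
* no path direction at $w$ lies in $I$;
* $a$ is the only path direction at $x'$ that lies in $I$.

These conditions include two directions and exclude at most three. They are consistent, by the definition of a mismatch and because $x,w$ have different colours. So some $I$ retains at least $\mu/32$ members.

Classify the retained members by the colour of $x$, the weight of $x$ modulo 4, and whether $w$ is heavier or lighter than $x$. One class $\mathcal F$ has at least $\mu/512$ members.

Take $\lambda_i=1$ for $i\in I$ and $\lambda_i=0$ otherwise. Let $x$ be the first vertex of any member of $\mathcal F$, and let $w$ be the second vertex of any member, possibly a different one. The vertices $w,x'$ have different colours, so (5) gives

$$\sum_zT_{w,z}T_{z,x'}=0.$$

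A coloured vertex $z$ giving a nonzero term shares its colour with $w$ or with $x'$. It is therefore a path neighbour of that vertex in a direction from $I$. The retention conditions force $z=x$. Hence

$$T_{w,x}T_{x,x'}=-\sum_{z\in D}T_{w,z}T_{z,x'}.\tag{6}$$

Let $A_{w,x}$ be the left side of (6) for these pairs $(w,x)$, and zero elsewhere. The right side shows that $\operatorname{rank}A\le|D|$. By our classification, the nonzero entries of $A$ lie on edges that all go up in weight or all go down. They include the matching $\mathcal F$. Lemma 9 gives $\mu/512\le2|D|$. ∎

Let $D^*$ consist of $D$ together with all coloured vertices within three path steps of $C$ or of a path end. Then

$$|D^*|\le|D|+7|C|+8\ell\le14337|D|+8\ell.\tag{7}$$

**Lemma 11.** If $x,w\notin D^*$ and $w=x+e_i$ with $i\notin\Lambda_5(x)$, then $\Lambda_4(w)=\Lambda_4(x)$.

*Proof.* Since $i$ is not a path direction at $x$, the two vertices have opposite colours. Follow the path $x=x_0,x_1,\dots,x_4$ in either direction, and put $w_j=x_j+e_i$.

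Suppose inductively that $j\le3$ and that $w_j$ lies within $j$ path steps of $w$. Neither $x_j$ nor $w_j$ is in $C$, so $(x_j,w_j)$ is not a mismatch. Also, $i$ is not a path direction at $x_{j+1}$. The direction of $x_jx_{j+1}$ must therefore be a path direction at $w_j$, so $w_jw_{j+1}$ is a path edge.

Thus translation by $e_i$ maps the nine-vertex subpath centred at $x$ onto the one centred at $w$. ∎

### 4.4 Counting exposed vertices

**Lemma 12.** At most $27|D^*|$ vertices are exposed.

*Proof.* Let $E$ be the set of exposed vertices outside $D^*$. For each $x\in E$ fix $b(x)\in\Lambda_4(x)$ with $x+e_{b(x)}\in D$.

Put each direction into a set $I$ independently with probability $1/10$, and let

$$X=\{x\in E:\Lambda_5(x)\cap I=\{b(x)\}\}.$$

Each $x\in E$ lies in $X$ with probability at least $0.1\cdot0.9^9>1/26$. Fix $I$ with $|X|\ge|E|/26$.

Take the weights $\lambda_i$, $i\in I$, algebraically independent over $\mathbb Q$, and set the other weights to zero. For $x\in X$, let $v_x\in\mathbb R^{D^*}$ be column $x$ of $T$ restricted to $D^*$. We show that these vectors are linearly independent.

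*Vectors with different values of $b$ are orthogonal.* Let $x,y\in X$ with $b(x)\ne b(y)$. Suppose that $T_{z,x}T_{z,y}\ne0$ for some $z\notin D^*$. Then $z=x+e_i$ with $i\in I$. Since $z\notin D$, we have $i\ne b(x)$, and hence $i\notin\Lambda_5(x)$. Lemma 11 gives $\Lambda_4(z)=\Lambda_4(x)$. Similarly, $\Lambda_4(z)=\Lambda_4(y)$. Intersecting with $I$ gives $b(x)=b(y)$, a contradiction. So no such $z$ exists, and

$$\langle v_x,v_y\rangle=(T^2)_{x,y}=0.$$

*Vectors with the same value of $b$ are independent.* Let $X_b=\{x\in X:b(x)=b\}$. Consider the square submatrix of $T$ with columns $x\in X_b$ and corresponding rows $x+e_b\in D$. Its diagonal entries are $\pm\lambda_b$, and no other entry involves $\lambda_b$. Its determinant is a nonzero integer polynomial in the weights, so it does not vanish.

It follows that $|X|\le|D^*|$, and so $|E|\le26|D^*|$. At most $|D^*|$ further vertices are exposed. ∎

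**Proof of Proposition 7.** By Lemma 8, Lemma 12 and (7),

$$\frac{2^m-|D|}{14}-\ell\ \le\ 27\,(14337|D|+8\ell).$$

Hence $2^m\le5419387|D|+3038\ell$. ∎

### 4.5 Proof of Theorem 3

We first show that if $F\subseteq Q_n$ induces a linear forest with $o(2^n)$ components, then for large $n$,

$$|F|\le\Big(\frac12-8\cdot10^{-8}\Big)2^n.\tag{8}$$

Some direction is used by at most $2^n/n$ edges of $F$. Split the cube along it, obtaining two sections $F_0,F_1\subseteq Q_{n-1}$. Their intersection $Z$ has size at most $2^n/n$.

Colour $F_0\setminus Z$ red and $F_1\setminus Z$ blue, and let $D$ be the rest of $Q_{n-1}$. Deleting both ends of an edge from a linear forest creates at most one extra component. So the coloured sets induce linear forests with $\ell=o(2^n)$ paths in total. By Proposition 7,

$$|F|=2^{n-1}-|D|+2|Z|\le2^{n-1}\Big(1-\frac1{6\cdot10^6}+o(1)\Big).$$

This proves (8), and in particular the assertion about induced paths.

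Now take a cycle of spread $k=2t+2$ and length $K=K(n,k)$. Delete $k$ consecutive vertices, leaving a path $x_0,x_1,\dots$ of spread $k$. Call $(j,J)$ *admissible* if $J$ is a set of $t$ directions, none of which is used by the $k$ edges on either side of $x_j$. Write $e_J=\sum_{i\in J}e_i$, and put

$$F=\{x_j+e_J:(j,J)\text{ admissible}\}.$$

Suppose that admissible pairs $(j,J)$ and $(j',J')$ give vertices at distance at most 1. Then $d(x_j,x_{j'})\le2t+1<k$. So the path between $x_j$ and $x_{j'}$ is a geodesic of length less than $k$, and its directions avoid $J\cup J'$. Therefore

$$d(x_j+e_J,\ x_{j'}+e_{J'})=|j-j'|+|J\triangle J'|.$$

Since $|J\triangle J'|$ is even, we get $J=J'$ and $|j-j'|\le1$. Thus distinct admissible pairs give distinct vertices, $F$ induces a linear forest, and

$$|F|\ge(K-k)\binom{n-2k}{t}.$$

A component begins at $(j,J)$ only if $j=0$, or if $J$ contains the direction of the one edge that leaves the window when $j-1$ is replaced by $j$. By (1), the number of components is at most

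$$\binom nt+K\binom{n-1}{t-1}=o(2^n),$$

where the second term is zero for $t=0$. Applying (8) and using $\binom{n-2k}t\sim\binom nt$ completes the proof. ∎
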